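\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ep}{\mathcal{E}^p}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\Ca}{\mathcal{C}^{0,\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{A short proof of elliptic homogenization\\
for almost translation-invariant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $-\dv(a(\cdot/\eps)\nabla u^\eps)=f$ for a H\"older
continuous coefficient $a$ whose discrete gradient lies in $L^p(\R^d)$, with
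$1<p<d$. Goudey proved that $a$ is a perturbation of a periodic coefficient,
that there is a corrector with the same structure, and that the homogenized
limit is the periodic one. We give a short proof of the whole theorem. The
decomposition of $a$ is the Sobolev inequality on $\Z^d$, applied on each orbit
of the integer translations. The corrector is a finite sum of solutions of
periodic equations, plus one solution of finite energy. Its structure is then
read from the equation for its discrete gradient. Apart from textbook facts,
we use only the $L^s$ estimate of Avellaneda and Lin for periodic operators.
\end{abstract}

\section{Introduction}

This note is concerned with the limit $\eps\to0$ in the Dirichlet problem
\begin{equation}\label{eq:eps}
-\dv\big(a(\cdot/\eps)\nabla u^\eps\big)=f\quad\text{in }\Omega,
\qquad u^\eps\in H^1_0(\Omega),
\end{equation}
posed in a bounded domain $\Omega\subset\R^d$ with $f\in L^2(\Omega)$. Blanc,
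Le Bris and Lions \cite{BLL12,BLL15,BLL18} constructed correctors for this
problem when $a$ is the sum of a given periodic coefficient and a defect in a
Lebesgue space. Goudey \cite{G} considered a situation where no periodic
background is given, and one only knows that unit translations change $a$
little at infinity. Our aim is to give a simpler proof of the main theorem
of~\cite{G}.

The matrix field $a$, which need not be symmetric, satisfies, for some
$\lambda>0$ and $\alpha\in\,]0,1[$,
\begin{equation}\label{hyp:a}
a(x)\xi\cdot\xi\ge\lambda|\xi|^2\quad\text{for all }x,\xi\in\R^d,
\qquad a\in\Ca .
\end{equation}
Here $\Ca$ is the space of bounded and uniformly $\alpha$-H\"older continuous
functions on $\R^d$, with its usual norm. Function spaces are taken on $\R^d$
unless a domain is indicated, and we use the same symbols for scalar, vector
and matrix fields. We set $Q=\,]0,1[^d$, and ``periodic'' means
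$\Z^d$-periodic.

\subsection{Mathematical setting}

We keep the notation of \cite{G}. For $h\in L^1_{loc}$, let
\[
\delta_ih=h(\cdot+e_i)-h,\qquad \delta h=(\delta_1h,\dots,\delta_dh),\qquad
\M(h)(z)=\int_{Q+z}h .
\]
For $1\le p<d$, so that $d\ge2$, we put $p^*=pd/(d-p)$ and
\[
\mathbf{A}^p=\{h\in L^1_{loc}\mid \delta h\in L^p\},\qquad
\Ep=\{h\in L^1_{loc}\mid \M(|h|)\in L^{p^*}\},\qquad
\Ap=\mathbf{A}^p\cap\Ep ,
\]
with $\|h\|_{\Ep}=\|\M(|h|)\|_{L^{p^*}}$. Almost translation invariance is the
assumption\footnote{The corresponding display in the first arXiv version of
\cite{G} has $\delta a_{i,j}\in\mathbf{A}^p$. This is a misprint for
$a_{i,j}\in\mathbf{A}^p$, the condition used throughout that paper.}
\begin{equation}\label{hyp:delta}
\delta a\in L^p .
\end{equation}

Given a periodic coefficient $a_{per}$ satisfying \eqref{hyp:a} and
$q\in\R^d$, we write $w_{per,q}$ for a periodic $H^1_{loc}$ solution of the
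cell problem $-\dv(a_{per}(q+\nabla w_{per,q}))=0$. It is unique up to a
constant, and the homogenized matrix is defined by
\begin{equation}\label{eq:astar}
a^*_{per}\,q=\int_Q a_{per}(q+\nabla w_{per,q}).
\end{equation}

\subsection{Main results}

We prove the following two statements, which are Proposition~1 and Theorem~1
of \cite{G}. The first one identifies the periodic background.

\begin{prop}\label{prop:GNS}
Let $1\le p<d$ and $h\in\mathbf{A}^p$. There is exactly one periodic function
$h_{per}$ such that $h-h_{per}\in\Ep$. It is given by
\begin{equation}\label{eq:limit}
h_{per}(x)=\lim_{k\in\Z^d,\ |k|\to\infty}h(x+k)\quad\text{for almost every }x,
\end{equation}
and $\|h-h_{per}\|_{\Ep}\le C(d,p)\,\|\delta h\|_{L^p}$.
\end{prop}

\begin{theorem}\label{thm}
Let $1<p<d$ and let $a$ satisfy \eqref{hyp:a} and \eqref{hyp:delta}. Write
$a=a_{per}+\tilde a$, with $a_{per}$ periodic and $\tilde a\in\Ap$, as in
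Proposition~\ref{prop:GNS}. For every $q\in\R^d$, the problem
\begin{equation}\label{eq:corr}
-\dv\big(a(q+\nabla w_{per,q}+\nabla\tilde w_q)\big)=0\quad\text{in }\R^d,
\qquad \lim_{|x|\to\infty}\frac{|\tilde w_q(x)|}{1+|x|}=0,
\end{equation}
has a solution $\tilde w_q\in L^1_{loc}$ with $\nabla\tilde w_q\in\Ap\cap\Ca$,
and two such solutions differ by a constant. Moreover, as $\eps\to0$, the whole
family $u^\eps$ converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$
to the solution $u^*\in H^1_0(\Omega)$ of $-\dv(a^*_{per}\nabla u^*)=f$.
\end{theorem}

The proof in \cite{G} builds a well-posedness theory in $\Ap\cap\Ca$. It needs
a discrete Poincar\'e--Wirtinger inequality and a density theorem in $\Ap$,
pointwise bounds on the periodic Green function, a Liouville theorem proved by
truncation and contraction, an a priori estimate proved by contradiction, and
a continuation argument along $a_{per}+t\tilde a$. The last two steps are
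modelled on the Lebesgue space theory of \cite{BLL18}.

We use none of these tools, and we do not quote the $L^s$ estimate for
perturbed operators of \cite[Proposition~2.1]{BLL18}. Our argument rests on
three observations.
\begin{enumerate}
\item The operator $\delta$ acts separately on each orbit $x+\Z^d$. Hence
Proposition~\ref{prop:GNS} is an inequality on the lattice, integrated in $x$.
\item The defect $\tilde a$ belongs to $L^{2m}$ for some integer $m$. If we
solve with $a_{per}$ in place of $a$, the error has a better decay than the
data, because it carries one more factor $\tilde a$. After $m-1$ such steps it
is in $L^2$, and the Lax--Milgram lemma removes it. No smallness is required,
since the expansion is finite.
\item The space $\Ap$ is not needed to construct the corrector. Once the
corrector is known to have a bounded gradient, its differences solve an equation with data
in $L^p$, and this puts the gradient in $\Ap$.
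\end{enumerate}

Several ingredients come from earlier work. That $\tilde a$ lies in a Lebesgue
space is observed in \cite[Proposition~6]{G}, with a better exponent than the
one we need. It is also noted there that \cite{BLL18} then gives a corrector,
but without the conclusion $\nabla\tilde w_q\in\Ap$. The iteration of
H\"older's inequality in Lemma~\ref{lem:lower} is the one used for uniqueness
in the proof of \cite[Proposition~2.1]{BLL18}, to which we add a right-hand
side. The expansion in Lemma~\ref{lem:exist} is a truncated Born series, a
classical device; for related perturbation arguments on Riesz transforms, see
\cite{CD}. Differences of solutions under translations are used in \cite{MS}
and \cite{G} for periodic operators, and in \cite{AGK} for almost periodic
ones. The lattice Sobolev inequality and its proof by interpolation are known,
see for instance \cite{OSh}. We identify the limit with Tartar's oscillating
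test functions \cite{T}. Our contribution is to combine these into a direct
proof, in which the finite expansion replaces continuation and the a priori
estimate.

Section~\ref{sec:space} contains the facts we need on $\Ep$ and the proof of
Proposition~\ref{prop:GNS}. Theorem~\ref{thm} is proved in
Section~\ref{sec:homog}.

\section{The functional spaces $\Ep$ and $\mathbf{A}^p$}\label{sec:space}

In this section $1\le p<d$. We recall two standard facts about a function
$v\in W^{1,1}_{loc}(\R^d)$, $d\ge2$; see \cite[Chapter~II]{Galdi} or
\cite[Theorems~2.1 and~2.2]{OSu}.
\begin{itemize}
\item[(D)] If $\nabla v\in L^s$ with $1\le s<\infty$, then $\nabla v$ is a
limit in $L^s$ of gradients of functions in $\mathcal{C}^\infty_c$.
\item[(S)] If $\nabla v\in L^p$, then
$\|v-c\|_{L^{p^*}}\le C(d,p)\|\nabla v\|_{L^p}$ for some constant $c$.
\end{itemize}

\subsection{H\"older continuous functions of $\Ep$}

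\begin{lemma}\label{lem:holder}
Let $h\in\Ca$. If $h\in\Ep$, then $h\in L^s$ for every
$s\ge p^*(1+d/\alpha)$. If $h\in L^s$ for some $1\le s<\infty$, then
$h(z)\to0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $K=\|h\|_{\Ca}>0$. Given $z$, let
$\rho=(|h(z)|/2K)^{1/\alpha}\le1$. We have $|h|\ge|h(z)|/2$ on the part of
$Q+z$ within distance $\rho$ of $z$, whose volume is $c(d)\rho^d$. Therefore
\[
|h(z)|^{1+d/\alpha}\le C K^{d/\alpha}\,\M(|h|)(z).
\]
As $h$ is bounded, this gives the first claim. It also gives the second,
because $\M(|h|)(z)\le\|h\|_{L^s(Q+z)}\to0$.
\end{proof}

\subsection{The discrete Sobolev inequality, orbit by orbit}

\begin{proof}[Proof of Proposition~\ref{prop:GNS}]
It is enough to consider a scalar function $h$.

\smallskip\noindent\textbf{Step 1: the lattice.}
Let $\gamma:\Z^d\to\R$ satisfy $\delta\gamma\in\ell^p$. Let $v$ be the
continuous extension of $\gamma$ that is affine in each variable on each cube
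$Q+k$. On this cube, $\partial_iv$ is a convex combination of values of
$\delta_i\gamma$ at the vertices, so that
\[
|\nabla v|+|v-\gamma(k)|\le C D(k),\qquad\text{where}\quad
D(k)=\sum_{l\in\{0,1\}^d}|\delta\gamma(k+l)| .
\]
Thus $\|\nabla v\|_{L^p}\le C\|\delta\gamma\|_{\ell^p}$. With the constant $c$
from (S), we have $|\gamma(k)-c|\le\|v-c\|_{L^{p^*}(Q+k)}+CD(k)$. Since
$\|D\|_{\ell^{p^*}}\le\|D\|_{\ell^p}\le2^d\|\delta\gamma\|_{\ell^p}$, we obtain
\begin{equation}\label{eq:lattice}
\|\gamma-c\|_{\ell^{p^*}}\le C\|\delta\gamma\|_{\ell^p},
\qquad\text{and in particular}\quad c=\lim_{|k|\to\infty}\gamma(k).
\end{equation}

\smallskip\noindent\textbf{Step 2: integration over the orbits.}
The function $N(x)=\big(\sum_{k\in\Z^d}|\delta h(x+k)|^p\big)^{1/p}$ is
periodic and $\|N\|_{L^p(Q)}=\|\delta h\|_{L^p}$. So \eqref{eq:lattice} applies
to $\gamma(k)=h(x+k)$ for almost every $x$. The limit \eqref{eq:limit}
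therefore exists, and it defines a measurable periodic function $h_{per}$.
Moreover $\tilde h=h-h_{per}$ satisfies
$\|(\tilde h(x+k))_k\|_{\ell^{p^*}}\le CN(x)$. By Minkowski's inequality, for
every $z$,
\[
\Big(\sum_{k\in\Z^d}\M(|\tilde h|)(z+k)^{p^*}\Big)^{1/p^*}
\le\int_{Q+z}\big\|(\tilde h(x+k))_k\big\|_{\ell^{p^*}}\,dx
\le C\int_QN\le C\|\delta h\|_{L^p}.
\]
Taking the $L^{p^*}(Q)$ norm in $z$ gives the stated inequality. Finally, if a
periodic function $b$ belongs to $\Ep$, then $\M(|b|)$ is a constant in
$L^{p^*}$, so $b=0$. This proves uniqueness.
\end{proof}

\section{The homogenization problem}\label{sec:homog}

From now on the assumptions of Theorem~\ref{thm} are in force. The translates
$a(\cdot+k)$ all have the same ellipticity constant and the same H\"older norm.
By \eqref{eq:limit}, $a_{per}$ thus satisfies \eqref{hyp:a}, after modification
on a null set. Hence $\tilde a\in\Ap\cap\Ca$. We fix an even integer
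$r=2m\ge p^*(1+d/\alpha)$; note that $r>p$ and $r>2$. By
Lemma~\ref{lem:holder},
\begin{equation}\label{eq:Lr}
\Ap\cap\Ca\subset L^r,\qquad\text{and in particular}\quad
\tilde a\in L^r\cap L^\infty .
\end{equation}
The corrector equation is a special case of
\begin{equation}\label{eq:gen}
-\dv(a\nabla u)=\dv g\quad\text{in }\R^d,
\end{equation}
which we understand in the sense of distributions.

\subsection{Classical results}

Let $b$ be a coefficient satisfying \eqref{hyp:a}. We use three known results
on the equation $-\dv(b\nabla u)=\dv g$ in $\R^d$.
\begin{itemize}
\item[(LM)] \emph{Lax--Milgram.} For $g\in L^2$ there is a solution with
$\nabla u\in L^2$. Its gradient is unique, since (D) allows one to test the
equation with $u$. We denote it by $T_bg$.
\item[(Sch)] \emph{Schauder estimate} \cite[Theorem~5.19]{GM}. If $g\in\Ca$ and
$u\in H^1_{loc}$ is a solution, then
\[
\|\nabla u\|_{\Ca}\le C\Big(\sup_{x\in\R^d}\|\nabla u\|_{L^2(Q+x)}
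+\|g\|_{\Ca}\Big).
\]
This is the interior estimate applied on all balls of a fixed radius. In
particular, periodic correctors have their gradient in $\Ca$.
\item[(AL)] \emph{Avellaneda--Lin} \cite[Theorem~A]{AL}. If $b$ is periodic and
$1<s<\infty$, then $\|T_bg\|_{L^s}\le C\|g\|_{L^s}$ for all
$g\in L^2\cap L^s$.
\end{itemize}
The last result concerns periodic operators only. It is also the starting point
of both \cite{BLL18} and \cite{G}.

\subsection{The equation with a periodic coefficient}

For periodic $b$, (AL) extends $T_b$ to every $L^s$, $1<s<\infty$, and $T_bg$
is still the gradient of a solution. The extensions agree on $L^s\cap L^t$,
because the truncations $g\mathbf{1}_{\{|x|+|g|\le n\}}\in L^2$ converge to $g$
in both spaces. We write $T=T_{a_{per}}$.

\begin{lemma}\label{lem:per}
Let $1<s<\infty$. If $g\in L^s$, $\nabla u\in L^s$ and
$-\dv(a_{per}\nabla u)=\dv g$, then $\nabla u=Tg$.
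\end{lemma}

\begin{proof}
By linearity we may assume $g=0$. Let $\psi$ be a vector field in
$\mathcal{C}^\infty_c$ and let $\nabla v=T_{a_{per}^\top}\psi$, which belongs
to $L^{s/(s-1)}$. By (D), we may test the equation for $v$ with $u$, and the
equation for $u$ with $v$. This gives
$\int\psi\cdot\nabla u=-\int a_{per}\nabla u\cdot\nabla v=0$. Hence
$\nabla u=0$.
\end{proof}

\subsection{The equation with the perturbed coefficient}

We first solve \eqref{eq:gen} without paying attention to $\Ap$.

\begin{lemma}\label{lem:exist}
If $g\in L^r\cap\Ca$, then \eqref{eq:gen} has a solution $u$ with
$\nabla u\in L^r\cap\Ca$.
\end{lemma}

\begin{proof}
Set $g_1=g$ and
\[
\nabla v_j=Tg_j,\qquad g_{j+1}=\tilde a\nabla v_j\qquad(1\le j<m).
\]
By induction, (AL) and H\"older's inequality give $g_j\in L^{r/j}$ for
$j\le m$. In particular $g_m\in L^2$, and (LM) allows us to define
$\nabla v_m=T_ag_m$. We then have $\nabla v_j\in L^{r/j}$ for all $j\le m$, and
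\[
-\dv(a\nabla v_j)=\dv(g_j-g_{j+1})\quad(j<m),\qquad
-\dv(a\nabla v_m)=\dv g_m .
\]
Adding these equations shows that $u=v_1+\dots+v_m$ solves \eqref{eq:gen}.

All the exponents $r/j$ are at least $2$, so $\|\nabla u\|_{L^2(Q+x)}$ is
bounded in $x$, and (Sch) yields $\nabla u\in\Ca$. Finally, at almost every
point $|\nabla u|\le m|\nabla v_j|$ for some $j$, whence
\[
|\nabla u|^r\le\sum_{j=1}^m\|\nabla u\|_{L^\infty}^{\,r-r/j}
\big(m|\nabla v_j|\big)^{r/j}\in L^1 .\qedhere
\]
\end{proof}

The same gain shows that a solution decays as well as its data.

\begin{lemma}\label{lem:lower}
Let $1<t\le r$ and $g\in L^t\cap L^r$. If $u$ solves \eqref{eq:gen} and
$\nabla u\in L^r$, then $\nabla u\in L^t$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:per} gives $\nabla u=T(g+\tilde a\nabla u)$. Suppose that
$\nabla u\in L^s$ with $t<s\le r$, and define $\tau$ by
$1/\tau=\min(1/t,\,1/s+1/r)$. Then $g\in L^\tau$, since $t\le\tau\le r$. Also
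$\tilde a\nabla u\in L^\tau$, by \eqref{eq:Lr} and H\"older's inequality. So
$\nabla u\in L^\tau$ by (AL). Starting from $s=r$, we reach $\tau=t$ in at most
$r$ steps.
\end{proof}

These two lemmas give well-posedness in the space of the theorem.

\begin{prop}\label{prop:wp}
If $g\in\Ap\cap\Ca$, then \eqref{eq:gen} has a solution $u$ with
$\nabla u\in\Ap\cap\Ca$. It is unique up to a constant, even among the
solutions with gradient in $L^r$, and $\nabla u$ tends to $0$ at infinity.
\end{prop}

\begin{proof}
By \eqref{eq:Lr} and Lemma~\ref{lem:exist}, there is a solution with
$\nabla u\in L^r\cap\Ca$. This gradient tends to $0$ at infinity by
Lemma~\ref{lem:holder}. Applying $\delta_i$ to \eqref{eq:gen}, we find
\[
-\dv(a\nabla\delta_iu)
=\dv\big(\delta_ig+(\delta_ia)\,\nabla u(\cdot+e_i)\big).
\]
Since $\nabla u$ is bounded, the field on the right is in
$L^p\cap L^\infty\subset L^p\cap L^r$. Since $\nabla\delta_iu\in L^r$,
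Lemma~\ref{lem:lower} with $t=p$ gives $\delta_i\nabla u\in L^p$. Thus
$\nabla u\in\mathbf{A}^p$. Its periodic part \eqref{eq:limit} is zero, so
$\nabla u\in\Ap$ by Proposition~\ref{prop:GNS}.

The difference of two solutions with gradient in $L^r$ solves \eqref{eq:gen}
with $g=0$. Its gradient is in $L^2$ by Lemma~\ref{lem:lower} with $t=2$, and
therefore vanishes by (LM).
\end{proof}

\subsection{The corrector and the homogenized limit}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1: the corrector.}
In view of the cell problem, the equation in \eqref{eq:corr} is \eqref{eq:gen}
with $u=\tilde w_q$ and $g=\tilde a(q+\nabla w_{per,q})$. The factor
$q+\nabla w_{per,q}$ is periodic and belongs to $\Ca$. Hence $g\in\Ep\cap\Ca$
and $\delta_ig=(\delta_ia)(q+\nabla w_{per,q})\in L^p$.
Proposition~\ref{prop:wp} gives the existence and the uniqueness of
$\tilde w_q$. As $\nabla\tilde w_q$ is bounded and tends to $0$ at infinity,
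\[
|\tilde w_q(x)-\tilde w_q(0)|
\le\int_0^{|x|}\sup_{|y|\ge t}|\nabla\tilde w_q(y)|\,dt=o(|x|).
\]

\smallskip\noindent\textbf{Step 2: the limit of $u^\eps$.}
The family $u^\eps$ is bounded in $H^1_0(\Omega)$. Consider a sequence
$\eps\to0$ along which $u^\eps\to u$ weakly in $H^1_0(\Omega)$ and strongly in
$L^2(\Omega)$. Let $\chi_j$ be the periodic corrector of $a_{per}^\top$ in the
direction $e_j$, and let $\sigma_j=a_{per}^\top(e_j+\nabla\chi_j)$. The field
$\sigma_j$ is bounded, periodic and divergence free. Using the two cell
problems in turn, we see that its mean $\bar\sigma_j$ satisfies
\begin{equation}\label{eq:mean}
\bar\sigma_j\cdot q
=\int_Q(e_j+\nabla\chi_j)\cdot a_{per}(q+\nabla w_{per,q})
=e_j\cdot a^*_{per}\,q\qquad(q\in\R^d).
\end{equation}
For $\varphi\in\mathcal{C}^\infty_c(\Omega)$, we test \eqref{eq:eps} with
$\varphi^\eps=\varphi+\eps\sum_j\chi_j(\cdot/\eps)\,\partial_j\varphi$. Since
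$\chi_j$ and $\nabla\chi_j$ are bounded,
\[
\Big|a(\cdot/\eps)^\top\nabla\varphi^\eps
-\sum_j\sigma_j(\cdot/\eps)\,\partial_j\varphi\Big|
\le C\big(\eps+|\tilde a(\cdot/\eps)|\big).
\]
The right-hand side tends to $0$ in $L^2(\Omega)$, because
$\|\tilde a(\cdot/\eps)\|_{L^r}=\eps^{d/r}\|\tilde a\|_{L^r}$. Using
$\dv\sigma_j=0$, we deduce that
\[
\int_\Omega f\varphi^\eps
=\sum_j\int_\Omega\sigma_j(\cdot/\eps)\cdot\nabla u^\eps\,\partial_j\varphi+o(1)
=-\sum_j\int_\Omega u^\eps\,\sigma_j(\cdot/\eps)\cdot\nabla\partial_j\varphi+o(1).
\]
Now $\sigma_j(\cdot/\eps)\rightharpoonup\bar\sigma_j$ in $L^2(\Omega)$. We pass
to the limit, integrate by parts and use \eqref{eq:mean} to get
\[
\int_\Omega f\varphi
=\sum_j\int_\Omega\bar\sigma_j\cdot\nabla u\,\partial_j\varphi
=\int_\Omega a^*_{per}\nabla u\cdot\nabla\varphi .
\]
This problem has only one solution in $H^1_0(\Omega)$, since
\[
a^*_{per}\,q\cdot q=\int_Qa_{per}(q+\nabla w_{per,q})\cdot(q+\nabla w_{per,q})
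\ge\lambda|q|^2 .
\]
Hence $u=u^*$, and the whole family converges.
\end{proof}

\begin{remark}
The rates of convergence discussed in \cite{G} come from \cite{BJL} and from
bounds on the growth of $\tilde w_q$. These bounds also follow quickly. The
function $U=\M(\tilde w_q)$ satisfies
$|\tilde w_q-U|\le\sqrt d\,\|\nabla\tilde w_q\|_{L^\infty}$ and
$|\nabla U|\le\M(|\nabla\tilde w_q|)\in L^{p^*}\cap L^\infty$. If $p>d/2$, then
$p^*>d$, and Morrey's inequality gives $\tilde w_q(x)=O(|x|^{1-d/p^*})$ at
infinity. If $p<d/2$, then $p^*<d$, and (S) shows that $U-c\in L^{(p^*)^*}$ for
some constant $c$. Being Lipschitz continuous, $U$ is then bounded, and so is
$\tilde w_q$.
\end{remark}

\end{document}
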